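\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\wG}{\widehat G}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\WC}{W^{\mathrm{Cox}}_\Gamma}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\supp}{supp}
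\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Relint}{Relint}
\DeclareMathOperator{\Tor}{Tor}

\title{Cox windows and resolutions of the toric quotient map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favero, Sapronov and Stevanovich proved that the Cox window of a projective toric GIT quotient is a grade restriction window when the GIT problem is arrangeable. We replace arrangeability by the weakest hypothesis on the set of weights that yields their conclusion: the quotient map from affine space can be resolved by weighted blow-ups of coordinate subspaces. When no weight is alone on its ray, this condition is necessary as well as sufficient, and we determine all HKKN stratifications whose unshifted window is the Cox window. We also exhibit a smooth projective toric surface, and a smooth toric Fano variety of Picard rank $3$, whose Cox windows are not grade restriction windows for any stratification and any shifts.
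\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Grade restriction rules first appeared in the study of gauged linear sigma models by Herbst--Hori--Page \cite{HHP}. Segal \cite{Seg} made them a tool for comparing derived categories of GIT quotients, and the general theory is due to Halpern-Leistner \cite{HL} and Ballard--Favero--Katzarkov \cite{BFK}. Let $G\subset\Gm^n$ act on $\A^n$, and let $\CX_\Gamma$ be the quotient stack of a chamber $\Gamma$ of the secondary fan. Given a Hesselink--Kempf--Kirwan--Ness (HKKN) stratification $\bl$ of the unstable locus and a vector of shifts $\bw$, this theory produces a subcategory
\[
W^{\bw}_{\bl}\subset D^b([\A^n/G])
\]
which restriction identifies with $D^b(\CX_\Gamma)$. We write $W_{\bl}$ when $\bw=\boldsymbol 0$.

There is another such subcategory, the \emph{Cox window} $\WC$, which involves no choices. It was constructed in \cite{Cox} from the Hanlon--Hicks--Lazarev resolution of the diagonal \cite{HHL}. Favero--Sapronov--Stevanovich \cite{FSS} recently compared the two constructions. Their main theorem states that $\WC=W_{\bl}$ for a suitable $\bl$ if the GIT problem is \emph{arrangeable}. This means that every hyperplane $H$ which is spanned by weights and meets the interior of the effective cone $\Eff$ has the following two properties.
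\begin{enumerate}[(i)]
\item The cone $H\cap\Eff$ is generated by the weights in $H$.
\item The weights in $H$ lie on exactly $\dim H$ distinct rays.
\end{enumerate}
They also found, with computer assistance, a toric Deligne--Mumford stack with singular coarse space whose Cox window differs from every $W_{\bl}^{\bw}$.

In this paper we identify the geometry which governs the equality $\WC=W_{\bl}$. Let $X_\Sigma$ be the coarse space of $\CX_\Gamma$. We call $\Gamma$ \emph{resolvable} if the quotient map $\A^n\dashrightarrow X_\Sigma$ becomes a morphism after a sequence of weighted blow-ups along strict transforms of coordinate subspaces (Definition~\ref{def:resolvable}).

\begin{theorem}[see Theorems~\ref{thm:existence} and~\ref{thm:criterion}]\label{intro:main}
If $\Gamma$ is resolvable, then $\WC=W_{\bl}$ for some HKKN stratification $\bl$. The converse holds if every weight $\beta_j$ is a positive multiple of a weight $\beta_{j'}$ with $j'\ne j$.
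\end{theorem}

Resolvability is strictly more general than arrangeability.

\begin{theorem}[see Propositions~\ref{prop:arrangeable} and~\ref{prop:bundles}]\label{intro:classes}
Every chamber of an arrangeable GIT problem is resolvable. Resolvability is preserved by products, and by passing to the projective bundle of $\CO(l_1)\oplus\dots\oplus\CO(l_m)$ when all $l_{s+1}-l_s$ lie in $\Gamma$. There are smooth projective toric varieties of every Picard rank at least $3$ which are resolvable and not arrangeable.
\end{theorem}

A \emph{repetition} of a GIT problem is obtained by listing the $i$th weight $N_i\ge1$ times. It is \emph{$N$-fold} if every $N_i$ equals $N$. Repetition changes neither the secondary fan nor arrangeability. Our next result shows that, among hypotheses with this invariance, resolvability is the best possible.

\begin{theorem}[proved in \S\ref{sec:shifts}]\label{intro:optimal}
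The following are equivalent.
\begin{enumerate}[(a)]
\item The chamber $\Gamma$ is resolvable.
\item Every repetition has an HKKN stratification $\bl$ with $\WC=W_{\bl}$.
\item There is an HKKN stratification $\bl$ such that every repetition has $\WC=W_{\bl}^{\bw}$ for some $\bw$.
\end{enumerate}
If condition \textup{(ii)} holds, for instance if the rays of the weights are in general position, then these are also equivalent to each of the following.
\begin{enumerate}[(a),start=4]
\item For infinitely many $N$, the $N$-fold repetition has $\WC=W_{\bl}^{\bw}$ for some $\bl$ and $\bw$.
\item For every strongly convex cone $C$ spanned by some of the ray generators $u_1,\dots,u_n$, there is a smallest cone of $\Sigma$ meeting the relative interior of $C$.
\end{enumerate}
\end{theorem}

Finally, we show that the two windows can differ in the absence of any stacky structure.

\begin{theorem}[see Theorems~\ref{thm:fano} and~\ref{thm:surface}]\label{intro:smooth}
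There are a smooth projective toric surface and a smooth toric Fano variety of Picard rank $3$ for which $\WC\neq W_{\bl}^{\bw}$ for all $\bl$ and $\bw$.
\end{theorem}

The dimension of the first example and the Picard rank of the second are minimal, since problems of rank at most $2$ are arrangeable.

Two matters remain open. We do not know whether (d) implies (a) without condition (ii). Also, a non-resolvable chamber with few repeated weights can satisfy $\WC=W_{\bl}$ for arithmetic reasons (Remark~\ref{rem:sporadic}), and we do not classify these cases.

Like \cite{FSS}, we test the grade restriction rules on Cranton Heller's truncations of the Cox ring \cite{CH}. In place of the nerve arguments of \cite{FSS}, we ask which variables occur in the minimal generators of a localized truncation. The answer is read off from the points of the moment polytope which are Pareto minimal for a given set of coordinates. The same points determine whether a sequence of blow-ups resolves the quotient map.

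We introduce these minimal points in \S\ref{sec:background} and relate them to stratifications and blow-ups in \S\ref{sec:strat}. In \S\ref{sec:windows} we recall what we need about the two windows. Theorem~\ref{intro:main} is proved in \S\ref{sec:criterion} and Theorem~\ref{intro:optimal} in \S\ref{sec:shifts}. The examples of \S\ref{sec:examples} establish Theorems~\ref{intro:classes} and~\ref{intro:smooth}.

\section{Toric Geometry Background}\label{sec:background}

In \S\ref{ss:git} we fix notation for toric GIT, for which our reference is \cite[Chapters 14--15]{CLS}. In \S\ref{ss:min} we collect the convex geometry used throughout. The ground field $k$ is algebraically closed of characteristic zero.

\subsection{Weights, fans and polytopes}\label{ss:git}
Let $M$ be the kernel of $\Z^n\to\wG$. The standard basis vectors $e_i$ give weights $\beta_i\in\wG_\R$, and the coordinate functions give vectors $u_i\in M^\vee$. For $I\subset[n]$, let $\beta_I$ and $u_I$ be the cones generated by the corresponding vectors. Put $\Eff=\beta_{[n]}$ and $r=\dim\wG_\R$. As in \cite{FSS}, all GIT problems are \emph{projective} (the $\beta_i$ are nonzero and $\Eff$ is strongly convex) and \emph{primitive geometric} (the $u_i$ are primitive and distinct).

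We identify a linear functional $\lambda$ on $\wG_\R$ with the vector with entries $\lambda_i=\lambda(\beta_i)$. These vectors are the \emph{relations} $\sum\lambda_iu_i=0$, and one-parameter subgroups of $G$ are the primitive integral relations. Write $\lambda=\lambda_+-\lambda_-$ for the decomposition into positive and negative parts, $I^\pm(\lambda)$ for their supports, and $I^0(\lambda)$ for the set of remaining indices. Put $\eta(\lambda)=\sum_{i\in I^+(\lambda)}\lambda_i$.

Fix a chamber $\Gamma$ and let
\[
\Sigma=\{\sigma\subset[n]\mid \Gamma\subset\beta_{[n]\setminus\sigma}\}.
\]
For $\sigma\in\Sigma$ the vectors $u_i$, $i\in\sigma$, are linearly independent, and the cones $u_\sigma$ form the complete fan of $X_\Sigma$. We call $I\subset[n]$ \emph{stable} if $I\in\Sigma$ and \emph{unstable} otherwise. This is the stability of the point $z_I\in\A^n$ with coordinates $0$ on $I$ and $1$ elsewhere.

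For $y\in\R^n$ let $y_I$ be its projection to $\R^I$. For $d\in\Gamma$ define the polytopes
\[
P_d=\Big\{y\in\R^n_{\ge0}\ \Big|\ \sum y_i\beta_i=d\Big\},\qquad P_d^I=\{y\in P_d\mid y_I=0\}.
\]
A relation $\lambda$ takes the constant value $\lambda(d)$ on $P_d$. The face $P_d^\sigma$ is nonempty for $\sigma\in\Sigma$. We fix a character $d_0$ in $\Int\Gamma$ and put $P=P_{d_0}$. Then $P^I$ is nonempty only if $I$ is stable, and in that case it has a point whose coordinates outside $I$ are all positive.

\subsection{Minimal points}\label{ss:min}
We order vectors coordinatewise.

\begin{definition}
A point $y\in P_d$ is \emph{$I$-minimal} if every $y'\in P_d$ with $y'_I\le y_I$ has $y'_I=y_I$. Let $\Min_I(P_d)$ be the set of such points, and put $\CM_I=\Min_I(P)$. The \emph{essential part} of $I$ is
\[
E(I)=\{i\in I\mid y_i>0\text{ for some }y\in\CM_I\}.
\]
\end{definition}

By compactness, each $y\in P_d$ has an $I$-minimal $y'$ with $y'_I\le y_I$. For $\xi\in\R^n$, let $\bar\xi$ be the unique nonnegative vector with stable support such that $\xi-\bar\xi$ is a relation. Thus $\bar\xi$ expresses $\sum\xi_iu_i$ in the smallest cone of $\Sigma$ containing it. Put
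\[
\Sigma_I=\{\sigma\in\Sigma\mid \Relint u_\sigma\cap\Relint u_I\neq\emptyset\}.
\]

\begin{lemma}\label{lem:scalar}
Let $d\in\Gamma$.
\begin{enumerate}[(a)]
\item The minimum of $\xi$ on $P_d$ is $(\xi-\bar\xi)(d)$, and it is attained exactly on $P_d^{\supp\bar\xi}$.
\item A point of $P_d$ is $I$-minimal if and only if it minimizes some $\xi\ge0$ with support $I$. Consequently $\Min_I(P_d)=\bigcup_{\sigma\in\Sigma_I}P_d^\sigma$.
\item We have $E(I)=I\setminus\bigcap_{\sigma\in\Sigma_I}\sigma$, and every point of $\Min_I(P_d)$ vanishes on $I\setminus E(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $P_d$ the function $\xi-\bar\xi$ is constant, while $\bar\xi$ is nonnegative and vanishes exactly on the nonempty face $P_d^{\supp\bar\xi}$. This gives (a). The first assertion of (b) is the standard description of the Pareto minimal points of a polytope \cite{Ise}. The second follows from (a), since $\sum\xi_iu_i$ runs through $\Relint u_I$. Part (c) follows from (b), because $P^\sigma$ has a point which is positive outside $\sigma$.
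\end{proof}

A vector $\xi\ge0$ supported in $I$ attains its minimum over $P$ at a point of $\CM_I$. Therefore
\begin{equation}\label{eq:constant}
\xi\text{ is constant on }\CM_I\iff \CM_I\subset P^{\supp\bar\xi}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $I\subset[n]$.
\begin{enumerate}[(a)]
\item If $J\subset I$ and $y\in\CM_J$, then some $y'\in\CM_I$ has $y'_J=y_J$. In particular $E(J)\subset E(I)$.
\item We have $\CM_I\subset\CM_{E(I)}$, and hence $E(E(I))=E(I)$.
\item If $\CM_I\subset P^\tau$, then $\CM_{I\cup\tau}=\CM_I$ and $E(I\cup\tau)=E(I)$.
\item The set $I$ is stable if and only if $E(I)=\emptyset$, and then $\CM_I=P^I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $y'\in\CM_I$ with $y'_I\le y_I$.

For (b), put $E=E(I)$. Let $y\in\CM_I$ and $y'\in P$ satisfy $y'_E\le y_E$, and choose $y''\in\CM_I$ with $y''_I\le y'_I$. As $y''$ vanishes on $I\setminus E$, we have $y''_I\le y_I$. Hence $y''_I=y_I$, and so $y'_E=y_E$.

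For (c), an $I$-minimal point vanishes on $\tau$, so it is $(I\cup\tau)$-minimal. Conversely let $y\in\CM_{I\cup\tau}$, and choose $y'\in\CM_I$ with $y'_I\le y_I$. Since $y'_\tau=0$, we get $y'_I=y_I$, so $y\in\CM_I$.

Part (d) holds because $I$ is stable exactly when $P^I\neq\emptyset$.
\end{proof}

\section{HKKN Stratifications}\label{sec:strat}

We single out a class of HKKN stratifications in \S\ref{ss:resolving}. In \S\ref{ss:blowups} we show that such a stratification exists precisely for resolvable chambers, and in \S\ref{ss:repetition} that these notions are unaffected by repetition.

\subsection{Resolving stratifications}\label{ss:resolving}
We use the combinatorial form of the definition given in \cite[Lemma 3.5]{FSS}. For a list $\bl=\lambda^1,\dots,\lambda^\ell$ of one-parameter subgroups, let $t(I)$ be the least $t$ with $I^+(\lambda^t)\subset I$. The list is an \emph{HKKN stratification} if
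\begin{enumerate}[label=(H\arabic*)]
\item a set is unstable if and only if it contains some $I^+(\lambda^t)$;
\item no $I^+(\lambda^t)$ contains an earlier one;
\item $t\big(I\cup I^-(\lambda^{t(I)})\big)=t(I)$ for every unstable $I$.
\end{enumerate}
We say that $I$ is \emph{fixed at step $t$} if $t(I)=t$ and $I\supset I^-(\lambda^t)$. The corresponding points $z_I$ represent the torus orbits in the $\lambda^t$-fixed locus of the $t$th stratum. For example, $\supp\lambda^t$ is fixed at step $t$.

\begin{definition}
An HKKN stratification $\bl$ is \emph{resolving} if $E(I)\cap I^-(\lambda^t)=\emptyset$ whenever $I$ is fixed at step $t$.
\end{definition}

By Lemma~\ref{lem:scalar}(c), this asks that every $\sigma\in\Sigma_I$ contain $I^-(\lambda^t)$. It is a finite condition on the fan and the signs of the $\lambda^t$.

\subsection{Resolving the quotient map}\label{ss:blowups}
A \emph{blow-up sequence} is a list of nonzero vectors $\xi^1,\dots,\xi^\ell\in\Z^n_{\ge0}$ such that no support $A_t=\supp\xi^t$ contains an earlier one. Star subdividing the cone $\R^n_{\ge0}$ at these vectors in order gives a fan $\Delta$. The $t$th step is the blow-up, with weights $\xi^t$, of the strict transform of the subspace $\{x_i=0 : i\in A_t\}$.

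\begin{definition}\label{def:resolvable}
A blow-up sequence \emph{resolves the quotient map} if $X_\Delta\dashrightarrow X_\Sigma$ is a morphism, that is, if $\xi\mapsto\sum\xi_iu_i$ carries every cone of $\Delta$ into a cone of $\Sigma$. The chamber $\Gamma$ is \emph{resolvable} if such a sequence exists.
\end{definition}

\begin{lemma}\label{lem:blowup}
A blow-up sequence resolves the quotient map if and only if the following holds for every $I\subset[n]$. If $t$ is the first index with $A_t\subset I$, then $\xi^t$ is constant on $\CM_I$; and if there is no such index, then $y_I$ is constant on $\CM_I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scalar}(a), a cone in $\R^n$ maps into a cone of $\Sigma$ if and only if its elements have a common minimizer on $P$. Let $\Delta_I$ be the restriction of $\Delta$ to $\R^I_{\ge0}$. If $I$ contains no $A_t$, then this face is not subdivided, and its elements have a common minimizer exactly when $y_I$ is constant on $\CM_I$.

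Otherwise let $t$ be the first index with $A_t\subset I$. Each later vector vanishes at some $a\in A_t$. Hence the maximal cones of $\Delta_I$ are the cones $\R_{\ge0}\xi^t+C$, where $a\in A_t$ and $C$ is a maximal cone of $\Delta_{I\setminus\{a\}}$.

Suppose that the sequence resolves the quotient map, and let $y\in\CM_I$. Then $y$ minimizes some $\zeta\ge 0$ with support $I$. Write $\zeta=c\,\xi^t+\zeta'$ with $\zeta'$ in a cone $C$ as above. We have $c>0$ because $\zeta'_a=0$. As $\xi^t$ and $\zeta'$ have a common minimizer, $y$ minimizes both. Thus $\xi^t$ is constant on $\CM_I$.

For the converse we induct on $|I|$. The elements of $C$ have a common minimizer $y$. Any $y'\in\CM_I$ with $y'_I\le y_I$ is again a common minimizer, and it also minimizes $\xi^t$.
\end{proof}

\begin{theorem}\label{thm:existence}
\leavevmode
\begin{enumerate}[(a)]
\item An HKKN stratification $\bl$ is resolving if and only if every $I^-(\lambda^t)$ is stable and the blow-up sequence $\lambda^1_+,\dots,\lambda^\ell_+$ resolves the quotient map.
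\item The chamber $\Gamma$ is resolvable if and only if it has a resolving HKKN stratification.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\bl$ be resolving. For unstable $I$, put $t=t(I)$ and $I'=I\cup I^-(\lambda^t)$. Then $I'$ is fixed at step $t$, so $\CM_{I'}\subset P^{I^-(\lambda^t)}$. It follows that $I^-(\lambda^t)$ is stable and that $\lambda^t_+$ is constant on $\CM_{I'}$. By Lemma~\ref{lem:basic}(a) it is also constant on $\CM_I$. For stable $I$ we have $y_I=0$ on $\CM_I$. So Lemma~\ref{lem:blowup} applies.

Conversely, if $I^-(\lambda^t)$ is stable then $\overline{\lambda^t_+}=\lambda^t_-$. Lemma~\ref{lem:blowup} and \eqref{eq:constant} then give $\CM_I\subset P^{I^-(\lambda^t)}$ whenever $t(I)=t$.

(b) One direction follows from (a). For the other, let $\xi^1,\dots,\xi^\ell$ resolve the quotient map. Append $e_j$ for each unstable singleton $\{j\}$ which is not already a support. This does not change $\Delta$. Now every unstable $I$ contains a support. Indeed, otherwise $y_I$ would be constant and nonzero on $\CM_I$. Some $y_j$ with $j\in I$ would then be positive on all of $P$, making $\{j\}$ unstable.

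If $I$ is unstable, then so is $E(I)$ by Lemma~\ref{lem:basic}(b),(d). Let $s=s(I)$ be the first index with $A_s\subset E(I)$, and put $\tau_s=\supp\overline{\xi^s}$. Lemmas~\ref{lem:basic}(b) and~\ref{lem:blowup}, together with \eqref{eq:constant}, give
\begin{equation}\label{eq:inclusions}
\CM_I\subset\CM_{E(I)}\subset P^{\tau_s}.
\end{equation}
In particular $\tau_s\cap E(I)=\emptyset$. So the primitive integral relation $\lambda^s$ on the ray of $\xi^s-\overline{\xi^s}$ has $I^+(\lambda^s)=A_s$ and $I^-(\lambda^s)=\tau_s$. Moreover $P^{\tau_s}\subset\CM_{A_s}$ by Lemma~\ref{lem:scalar}, and $P^{\tau_s}$ has a point positive on $A_s$. Hence $E(A_s)=A_s$.

Let $\bl$ list, in the original order, the $\lambda^s$ for which $s=s(I)$ for some unstable $I$. For such an index $A_s$ is unstable, and by Lemma~\ref{lem:basic}(a) a set $J$ contains $A_s$ if and only if $E(J)$ does. Thus (H1) and (H2) hold, and $t(I)=s(I)$. By \eqref{eq:inclusions} and Lemma~\ref{lem:basic}(c) we have $E(I\cup\tau_{s(I)})=E(I)$, which gives (H3). Finally $\bl$ is resolving because $\tau_{s(I)}\cap E(I)=\emptyset$.
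\end{proof}

\subsection{Repeating weights}\label{ss:repetition}
A repetition is again projective and has the same secondary fan. It is also primitive geometric. Indeed, the vector attached to a copy of $i$ restricts to $u_i$ on the old lattice $M$, and two copies $i',i''$ are distinguished by $e_{i'}-e_{i''}$. The stabilizers of semistable points are unchanged, so a repetition of a smooth toric variety is a smooth toric variety.

\begin{lemma}\label{lem:repetition}
A GIT problem and its repetitions have the same HKKN stratifications and the same resolving ones. If $I$ is fixed at step $t$, then so is the set $\tilde I$ of all copies of elements of $I$.
\end{lemma}

\begin{proof}
Given a set $J$ of indices of the repetition, let $I$ be the set of $i$ all of whose copies lie in $J$. Then $J$ is unstable if and only if $I$ is, and $J$ contains the positive set of $\lambda$ if and only if $I$ does. Adding the negative set of $\lambda$ to $J$ replaces $I$ by $I\cup I^-(\lambda)$. So (H1)--(H3) are the same for both problems, and $J$ is fixed at step $t$ if and only if $I$ is.

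The polytope of the repetition consists of the nonnegative vectors which land in $P$ after summing over copies. Such a vector is $J$-minimal if and only if it vanishes on $J\setminus\tilde I$ and its image is $I$-minimal. Hence $E(J)$ is the set of copies of elements of $E(I)$, so the resolving conditions agree.
\end{proof}

\section{Windows}\label{sec:windows}

We now recall the two windows and restate their comparison in terms of monomial ideals.

The grade restriction window $W_{\bl}^{\bw}$ consists of the complexes whose derived restriction to the fixed locus of the $t$th stratum has $\lambda^t$-weights in $[w_t,w_t+\eta(\lambda^t))$, for every $t$. Here $\CO(-\chi)$ has $\lambda$-weight $\lambda(\chi)$. The Cox window $\WC$ is the essential image of the Fourier--Mukai functor $D^b(\CX_\Gamma)\to D^b([\A^n/G])$ whose kernel is the Hanlon--Hicks--Lazarev complex. See \cite[Definitions 4.2 and 4.10]{FSS}.

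For a character $d$ in $\Gamma$ and $I\subset[n]$, define the ideal
\[
\fa_{d,I}=\langle x^b\mid b\ge y_I\text{ for some }y\in P_d\rangle\subset k[x_i\mid i\in I].
\]
For $I=[n]$ this is the ceiling truncation of \cite{CH}. A \emph{Betti degree} of $\fa_{d,I}$ is a vector $b\in\Z^I_{\ge0}$ with $\Tor_*(\fa_{d,I},k)_b\ne0$. If $\lambda$ is a relation supported in $I$, the \emph{$\lambda$-weight} of $b$ is
\begin{equation}\label{eq:weight}
\sum_{i\in I}\lambda_ib_i-\lambda(d)=\sum_{i\in I}\lambda_i(b_i-y_i)\qquad\text{for any }y\in P_d.
\end{equation}
Finally, put $\CS_b=\{y\in P_d\mid\ceil y_I=b\}$ and $\partial\CS_b=\overline{\CS_b}\setminus\CS_b$.

\begin{proposition}[\cite{CH,FSS}]\label{prop:input}
\leavevmode
\begin{enumerate}[(a)]
\item We have $\WC=W_{\bl}^{\bw}$ if and only if, for every character $d$ in $\Gamma$, every $t$, and every $I$ fixed at step $t$, all Betti degrees of $\fa_{d,I}$ have $\lambda^t$-weight in $[w_t,w_t+\eta(\lambda^t))$.
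\item We have $\Tor_*(\fa_{d,I},k)_b\cong H_*(\overline{\CS_b},\partial\CS_b;k)$. In particular, a Betti degree $b$ has $\CS_b\neq\emptyset$, and $b$ is a Betti degree if $\partial\CS_b$ is disconnected.
\end{enumerate}
\end{proposition}

\begin{proof}
Subdivide $P_d$ by the hyperplanes $y_i\in\Z$ and label each cell by $\ceil y$. Let $F^d$ be the resulting cellular complex of free modules. The twists $F^d(d)$ generate $\WC$, and $\WC=W_{\bl}^{\bw}$ if and only if they all lie in $W_{\bl}^{\bw}$ \cite[Corollaries 4.19 and 4.20]{FSS}. Their weights may be computed at the points $z_I$ \cite[Proposition 5.1]{FSS}.

The complex $F^d$ resolves $\fa_{d,[n]}$, because the sets $\{y\in P_d\mid y\le b\}$ are convex \cite[proof of Theorem 2.5]{CH}. Setting $x_j=1$ for $j\notin I$ is exact on $\Z^n$-graded modules. So the fiber of $F^d$ at $z_I$ computes $\Tor_*(\fa_{d,I},k)$, which gives (a). Its degree $b$ part is the cellular chain complex of the pair $(\overline{\CS_b},\partial\CS_b)$ \cite[Proposition 5.8]{FSS}. Since $\overline{\CS_b}$ is convex, (b) follows.
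\end{proof}

\section{A criterion for window equality}\label{sec:criterion}

The following theorem, together with Theorem~\ref{thm:existence}(b), proves Theorem~\ref{intro:main}.

\begin{theorem}\label{thm:criterion}
If an HKKN stratification $\bl$ is resolving, then $\WC=W_{\bl}$. The converse holds if every $\beta_j$ is a positive multiple of some $\beta_{j'}$ with $j'\ne j$.
\end{theorem}

\begin{proof}
Suppose that $\bl$ is resolving. Let $I$ be fixed at step $t$, put $\lambda=\lambda^t$, and let $d$ be a character in $\Gamma$. Each minimal generator of $\fa_{d,I}$ has exponent $\ceil y_I$ for some $y\in\Min_I(P_d)$. By Lemma~\ref{lem:scalar}(c), no minimal generator involves a variable $x_j$ with $j\in I^-(\lambda)$. Therefore every Betti degree $b$ vanishes on $I^-(\lambda)$. Choose $y\in\CS_b$. Then $y$ also vanishes on $I^-(\lambda)$, so the $\lambda$-weight of $b$ is
\[
\sum_{i\in I^+(\lambda)}\lambda_i(\ceil{y_i}-y_i)\in[0,\eta(\lambda)).
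\]
Proposition~\ref{prop:input}(a) now gives $\WC=W_{\bl}$.

Suppose instead that $I$ is fixed at step $t$ and that $j\in E(I)\cap I^-(\lambda)$, where $\lambda=\lambda^t$. We will find a Betti degree of negative weight. Choose $j'\ne j$ with $\beta_{j'}=c\beta_j$ and $c>0$. Then $j'\in I^-(\lambda)\subset I$. Choose a rational $y\in\CM_I$ with $y_j>0$, and put $h=y_j+cy_{j'}$ and $K=I\setminus\{j,j'\}$. After scaling $d_0$ we may assume that $y$, $h$ and $h/c$ are integral. Write $\fa=\fa_{d_0,I}$.

Because $\beta_{j'}=c\beta_j$, whether a monomial $x_K^{a}x_j^px_{j'}^q$ lies in $\fa$ depends only on $a$ and $p+cq$. If $a\le y_K$ and $p+cq\le h$, then by the minimality of $y$ it lies in $\fa$ exactly when both are equalities. Thus $(y_K,p,q)$ is not a Betti degree when $p+cq<h$, and it is one for $(p,q)=(h,0)$ and $(0,h/c)$. Its $\lambda$-weight is $\lambda_j(p+cq-h)$. So it suffices to find such a Betti degree with $p+cq>h$.

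Let $C$ be the part of $K$-degree $y_K$ in the Koszul complex of $\fa$ on the variables $x_K$. It is a bounded complex of finitely generated bigraded $k[x_j,x_{j'}]$-modules. Its minimal free resolution $F$ has a generator in degree $(p,q)$ exactly when $(y_K,p,q)$ is a Betti degree of $\fa$. If all generators were on the line $p+cq=h$, the differential of $F$ would vanish, so that $H_*(C)\cong F$. Now $\dim H_*(C)_{(p,q)}$ depends only on $p+cq$ for $p,q\ge0$. But $\dim F_{(2h,0)}$ counts only the generators of degree $(h,0)$, while $\dim F_{(h,h/c)}$ counts all of them, including those of degree $(0,h/c)$. This is a contradiction.
\end{proof}

\section{Window comparison with arbitrary shifts}\label{sec:shifts}

In this section we prove Theorem~\ref{intro:optimal}. To rule out every shift, one needs two Betti degrees whose weights differ by at least $\eta(\lambda)$. We produce these by repetition in \S\ref{ss:betti}, and treat conditions (d) and (e) in \S\ref{ss:centered}.

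\subsection{Betti degrees of repetitions}\label{ss:betti}
The ideal $\fa_{d,\tilde I}$ of a repetition is an expansion of $\fa_{d,I}$ in the sense of Bayati--Herzog \cite{BH}, who describe the minimal resolutions of expansions. We need only the following consequence, which we prove directly.

\begin{lemma}\label{lem:expand}
Let $\lambda$ be a relation supported in $I$, let $J\subset I$, and consider the repetition with multiplicities $N_i$.
\begin{enumerate}[(a)]
\item If $\fa_{d,I}$ has a Betti degree of $\lambda$-weight $\omega$ which is positive on $J$, then $\fa_{d,\tilde I}$ has one of weight $\omega+\sum_{j\in J}(N_j-1)\lambda_j$.
\item If some point of $\CM_I$ is positive on $J$, then for a suitable $d$ the ideal $\fa_{d,\tilde I}$ has a Betti degree of weight $\sum_{j\in J}(N_j-1)\lambda_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We add one copy at a time. Copying an index outside $I$ does not change the ideal $\fa$. Copying $j\in I$ gives an ideal $\fa'$ with a new variable $x'$, and $x^bx'^c\in\fa'$ if and only if $x^{b+ce_j}\in\fa$. Let $\mathcal K$ and $\mathcal K'$ be the Koszul complexes of $\fa$ and $\fa'$ on all their variables. Then $\mathcal K'_{(b,0)}=\mathcal K_b$. If $b_j>0$, then $\mathcal K'_{(b,1)}$ is the cone of the null-homotopic map $x_j\colon \mathcal K_b\to \mathcal K_{b+e_j}$. So if $b$ is a Betti degree of $\fa$, then $(b,0)$ is one of $\fa'$, and so is $(b,1)$ when $b_j>0$. This proves (a).

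For (b), choose the point to be rational and scale it to an integral point $y\in\Min_I(P_d)$. Then $y_I$ is the exponent of a minimal generator and has weight $0$, so (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:optimal}, equivalence of (a), (b) and (c)]
If $\Gamma$ is resolvable, it has a resolving stratification by Theorem~\ref{thm:existence}. This stratification witnesses (b) and (c) by Lemma~\ref{lem:repetition} and Theorem~\ref{thm:criterion}. The same three results, applied to the $2$-fold repetition, show that (b) implies (a).

Let $\bl$ be as in (c), and suppose that $j\in E(I)\cap I^-(\lambda^t)$ with $I$ fixed at step $t$. Repeat only the $j$th weight, which leaves $\eta(\lambda^t)$ unchanged. By Lemma~\ref{lem:expand}(b), the weights $0$ and $(N_j-1)\lambda^t_j$ both occur. For large $N_j$ this contradicts Proposition~\ref{prop:input}(a). So $\bl$ is resolving, and (a) holds.
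\end{proof}

\subsection{Centered chambers}\label{ss:centered}
Call $I$ \emph{pointed} if $u_I$ is strongly convex, that is, if $I$ supports no nonzero nonnegative relation.

\begin{definition}
The chamber $\Gamma$ is \emph{centered} if $\CM_I$ is a face of $P$ for every pointed $I$.
\end{definition}

By Lemma~\ref{lem:scalar}(b), $\CM_I$ is a face if and only if $\Sigma_I$ has a smallest element. So $\Gamma$ is centered exactly when condition (e) of Theorem~\ref{intro:optimal} holds.

\begin{proposition}\label{prop:centered}
A centered chamber is resolvable.
\end{proposition}

\begin{proof}
For each minimal non-pointed set, choose a nonnegative integral relation with that support, and list these in any order. Next run through the nonempty pointed sets $A$ with $E(A)=A$, in order of decreasing cardinality. For each, append an integral $\xi^A\ge0$ with support $A$ whose set of minimizers is $\CM_A$. Such a vector exists by Lemma~\ref{lem:scalar}, as $\Sigma_A$ has a smallest element. The result is a blow-up sequence with unstable supports.

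We check the condition of Lemma~\ref{lem:blowup}. If $I$ is not pointed, the first vector supported in $I$ is a relation, so it is constant on $P$. If $I$ is pointed and unstable, the first one is $\xi^{E(I)}$ by Lemma~\ref{lem:basic}(a),(b), and it is constant on $\CM_{E(I)}\supset\CM_I$. If $I$ is stable, then $y_I=0$ on $\CM_I$.
\end{proof}

It remains to show that (d) implies (e) under condition (ii). The first step is valid for every GIT problem.

\begin{lemma}\label{lem:limit}
Assume condition \textup{(d)} of Theorem~\ref{intro:optimal}. Let $A\neq\emptyset$, and suppose that some point of $\CM_A$ is positive on $A$. Then there is a nonzero relation $\nu$ with $I^+(\nu)\subset A$ and $\CM_A\subset P^{I^-(\nu)}$.
\end{lemma}

\begin{proof}
The set $A$ is unstable. For each $N$ as in (d), let $\lambda=\lambda^{t(A)}$ in the given stratification, and put $I=A\cup I^-(\lambda)$. Pass to a subsequence of $N$ along which the signs of $\lambda$ are constant and $\lambda/\|\lambda\|$ converges to a relation $\nu$. Then $I^+(\nu)\subset I^+(\lambda)\subset A$.

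By Lemma~\ref{lem:basic}(a), some point of $\CM_I$ is positive on $I^+(\lambda)$. So by Lemma~\ref{lem:expand}(b) the weight $(N-1)\eta(\lambda)$ occurs at $\tilde I$. So does the weight $(N-1)\lambda_j$ for each $j\in E(I)\cap I^-(\lambda)$. In the repetition the allowed interval has length $N\eta(\lambda)$. Hence
\[
(N-1)|\lambda_j|<\eta(\lambda),
\]
and $\nu_j=0$ for all such $j$. Therefore $\nu_-$ vanishes on $\CM_I$, that is, $\nu_+$ equals $\nu(d_0)$ there. By Lemma~\ref{lem:basic}(a), $\nu_+$ equals $\nu(d_0)$ on $\CM_A$ as well. So $\nu_-$ vanishes on $\CM_A$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{intro:optimal}]
Clearly (b) implies (d), and (e) implies (a) by Proposition~\ref{prop:centered}. Assume (ii) and (d), and let $I$ be pointed. We must show that $\CM_I$ is a face, and we may assume that $I$ is unstable. Choose $y\in\CM_I$ for which the nonempty set $A=\supp y_I$ is maximal.

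\emph{Step 1: $A$ is the positive set of a relation.} The point $y$ minimizes some $\xi\ge 0$ with support $I$. Put $\mu=\xi-\bar\xi$. Since $y$ vanishes on $\supp\bar\xi$, we have $A\subset I^+(\mu)\subset I$. The set $I^-(\mu)$ is stable, and $P^{I^-(\mu)}$ is the set of minimizers of $\mu_+$. So some point of $\CM_{I^+(\mu)}$ is positive on $I^+(\mu)$. Lemma~\ref{lem:basic}(a) and the maximality of $A$ give $A=I^+(\mu)$. In particular, Lemma~\ref{lem:limit} applies to $A$.

\emph{Step 2: $\CM_A$ is a face.} Let $\nu$ be given by Lemma~\ref{lem:limit}. Every relation is a sum of relations of minimal support whose signs agree with its own. So we may assume that $\nu$ has minimal support, which means that the weights indexed by $I^0(\nu)$ span the hyperplane $\ker\nu$. Put $\tau=I^-(\nu)$. It is stable and disjoint from $A$, because $\CM_A\subset P^\tau$. We have $I^+(\nu)\neq\emptyset$ since $\tau$ is stable, and $\tau\ne\emptyset$ since $A$ is pointed. Thus $\ker\nu$ meets $\Int\Eff$.

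By (ii), the distinct rays of weights in $\ker\nu$ are linearly independent. By Step 1, whether $i\in A$ depends only on the ray of $\beta_i$. Hence some relation is positive on $I^0(\nu)\cap A$ and zero on $I^0(\nu)\setminus A$. Adding a small multiple of it to $\nu$ gives a relation $\lambda$ with $I^+(\lambda)=A$ and $I^-(\lambda)=\tau$. The points of $P^\tau$ minimize $\lambda_+$, so $P^\tau\subset\CM_A$. Therefore $\CM_A=P^\tau$.

\emph{Step 3: $\CM_I$ is the face $F=P^{\tau\cup(I\setminus A)}$.} Clearly $F\subset\CM_I$. Let $y'\in P^\tau$ be positive on $A$. By Lemma~\ref{lem:basic}(a), some $y''\in\CM_I$ has $y''_A=y'_A$. This point lies in $\CM_A=P^\tau$, and it vanishes on $I\setminus A$ by the maximality of $A$. So $y''\in F$. Such points $y'$ are dense in $P^\tau$, and hence $F$ and $\CM_A$ have the same projection to $\R^A$.

It follows that every $y'\in P$ has some $y''\in F$ with $y''_I\le y'_I$. If $y'\in\CM_I$, then equality holds. So $y'$ lies in $\CM_A$ and vanishes on $I\setminus A$, which means $y'\in F$.
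\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

We prove Theorem~\ref{intro:classes} in \S\ref{ss:classes} and Theorem~\ref{intro:smooth} in \S\ref{ss:smooth}.

\subsection{Resolvable chambers}\label{ss:classes}
The next proposition shows that Theorem~\ref{intro:main} contains \cite[Theorem 1.1]{FSS}.

\begin{proposition}\label{prop:arrangeable}
Every chamber of an arrangeable GIT problem is centered, and hence resolvable.
\end{proposition}

\begin{proof}
Suppose first that a cone $\beta_J$ of dimension less than $r$ contains a point $z\in\Int\Eff$. Choose a hyperplane $H\supset\beta_J$ spanned by weights. By (i) and (ii), $H\cap\Eff$ is a simplicial cone, and every weight in $H$ lies on one of its rays. Since $z$ is in its relative interior,
\begin{equation}\label{eq:neighborly}
\beta_J=H\cap\Eff.
\end{equation}

Now let $I$ be pointed and unstable, with complement $L$. Since $I$ is pointed, $\beta_L$ lies in no facet of $\Eff$, so it contains a point of $\Int\Eff$. Move from $d_0\notin\beta_L$ towards this point, and let $z\in\Int\Eff$ be the first point of $\beta_L$ reached. Some functional $\lambda$ is nonpositive on $\beta_L$ and has $\lambda(z)=0<\lambda(d_0)$. Then $I^+(\lambda)\subset I$. Applying \eqref{eq:neighborly} to $J=L\cap I^0(\lambda)$ gives $\ker\lambda\cap\Eff\subset\beta_L$.

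Put $\rho=I^-(\lambda)\cup(I\cap I^0(\lambda))$. A point of $P^\rho$ minimizes $\lambda_+$ and vanishes on $I\setminus I^+(\lambda)$, so it lies in $\CM_I$. Conversely let $y\in\CM_I$. If $y_j>0$ for some $j\in I^-(\lambda)$, then $y_i>0$ for some $i\in I^+(\lambda)$, because $\lambda(d_0)>0$. As $\lambda_i\beta_j-\lambda_j\beta_i\in\beta_L$, we can lower $y_i$ without raising any coordinate in $I$, a contradiction. Similarly $y_j=0$ for $j\in I\cap I^0(\lambda)$, since then $\beta_j\in\beta_L$. Thus $\CM_I=P^\rho$.
\end{proof}

Let $l_1,\dots,l_m\in\wG$, with $m\ge2$, satisfy $l_{s+1}-l_s\in\Gamma$. Consider the GIT problem for $G\times\Gm$ with weights $(\beta_i,0)$ and $(l_s,1)$. Its polytope for the character $(d_0+l_m,1)$ is
\[
\Big\{(y,q)\ \Big|\ q\in\R^m_{\ge0},\ \sum q_s=1,\ y\in P_{d(q)}\Big\},\qquad d(q)=d_0+\sum q_s(l_m-l_s)\in\Int\Gamma.
\]
So $I\sqcup J$ is stable if and only if $I$ is stable and $J\ne[m]$. The quotient is the bundle of lines in $\bigoplus\CO(l_s)$ over $\CX_\Gamma$.

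\begin{proposition}\label{prop:bundles}
A product of resolvable chambers is resolvable. If $\Gamma$ is resolvable, then so is the chamber of the projective bundle above.
\end{proposition}

\begin{proof}
For a product we have $\CM_{I\sqcup I'}=\CM_I\times\CM_{I'}$, so the concatenation of two resolving stratifications is a resolving stratification.

For the bundle, let $\bl$ be resolving. Each $\lambda^t$ is nonnegative on $\Gamma$, since $I^-(\lambda^t)$ is stable. So $\lambda^t(l_s)$ is nondecreasing in $s$. List first the one-parameter subgroup $(0,1)$, whose positive set is $[m]$ and whose negative set is empty. Then, for $t=1,\dots,\ell$ in turn, list the distinct $(\lambda^t,-\lambda^t(l_s))$ in order of increasing $s$. Conditions (H1) and (H2) are immediate. If $I$ is unstable and $J\neq[m]$, the first member whose positive set lies in $I\sqcup J$ is given by $t=t(I)$ and $s=\max([m]\setminus J)$. Its negative set consists of $I^-(\lambda^t)$ and some indices less than $s$. Adding it changes neither $t$ nor $s$, so (H3) holds.

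Suppose that $I\sqcup J$ is fixed at this step and that $(y,q)$ is minimal for it. Then $y\in\Min_I(P_{d(q)})$, so $y$ vanishes on $I^-(\lambda^t)$. Suppose that $q_{s'}>0$ for some $s'\in J$ with $s'<s$. Transfer this coordinate to the $s$th position to get $q'$. Then $d(q)=d(q')+d'$, where $d'=q_{s'}(l_s-l_{s'})\in\Gamma$. By Lemma~\ref{lem:scalar}(a) the support function of $P_d$ is linear in $d\in\Gamma$, so $P_{d(q)}=P_{d(q')}+P_{d'}$. Hence some $y'\le y$ lies in $P_{d(q')}$, and $(y',q')$ contradicts minimality. Thus the stratification is resolving.
\end{proof}

If $l_m-l_1\in\Int\Gamma$, then the weight $(l_m,1)$ lies in the interior of the effective cone. By \eqref{eq:neighborly}, this cannot happen in an arrangeable problem of rank at least $3$. Hence $\PP(\CO\oplus\CO(1,\dots,1))$ over $(\PP^1)^{r-1}$ is resolvable and not arrangeable for every $r\ge3$. This completes the proof of Theorem~\ref{intro:classes}.

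\subsection{Smooth varieties whose Cox window is not a grade restriction window}\label{ss:smooth}
We follow the strategy of \cite[\S7.1]{FSS}. If $A$ is a minimal unstable set, then every HKKN stratification contains a $\lambda$ with $I^+(\lambda)=A$, and $I=\supp\lambda$ is fixed at that step. So it suffices to find, for every such $\lambda$, two Betti degrees whose weights differ by at least $\eta(\lambda)$.

Both examples start from a smooth projective toric surface, with $A$ a pair of rays which are neither adjacent nor opposite. Take $d$ sufficiently ample, and let $y^l$ be a lattice point on the edge $y_l=0$ of $P_d$, far from its endpoints. We obtain Betti degrees of $\fa_{d,I}$ from Proposition~\ref{prop:input}(b) and from the following observation.
\begin{itemize}
\item[$(\ast)$] Let $u_l$ lie in the interior of $u_A$, and let $y$ be a point on the edge $y_l=0$ with $y_A$ integral. Then $y$ is the only $y'\in P_d$ with $y'_A\le y_A$, and $\ceil y_I$ is a Betti degree.
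\end{itemize}
Indeed, $y$ is $A$-minimal by Lemma~\ref{lem:scalar}(b), and a point of $P_d$ is determined by its $A$-coordinates. Hence $\ceil y_I$ is the exponent of a minimal generator.

\begin{theorem}\label{thm:fano}
Let $Y$ be the smooth toric surface with rays
\[
u_1=(1,0),\quad u_2=(1,1),\quad u_3=(1,2),\quad u_4=(0,1),\quad u_5=(-1,-1).
\]
Its repetition with multiplicities $(N,3,3,1,1)$ is a smooth projective toric variety of Picard rank $3$ and dimension $N+5$, which is Fano for $N\ge4$. For every $N\ge1$, its Cox window is not a grade restriction window.
\end{theorem}

\begin{proof}
The chamber is the nef cone of $Y$, which is cut out by the relations
\[
(1,-2,1,0,0),\quad(0,1,-1,1,0),\quad(0,0,1,-1,1),\quad(1,0,0,1,1),\quad(0,1,0,0,1).
\]
Their values on the anticanonical class $\sum N_i\beta_i$ are $N-3$, $1$, $3$, $N+2$ and $4$. This proves the Fano assertion.

Take $A=\{1,4\}$. A relation with positive set $A$ has the form $\lambda=(\alpha,-c_2,-c_3,\gamma,-c_5)$, where $c_i\ge0$ and
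\[
\alpha=c_2+c_3-c_5>0,\qquad \gamma=c_2+2c_3-c_5.
\]
In the repetition the allowed interval has length $\tilde\eta=N\alpha+\gamma$. By $(\ast)$, the vectors $y^3_I$ and $y^2_I$ are Betti degrees of weight $0$. Lemma~\ref{lem:expand}(a) then shows that the weights $-2c_2$ and $-2c_3$ occur in the repetition.

Suppose that $c_3>0$. Then $3\in I$, and the open segment $y^3+t(2,1,0,-1,-1)$, $-\frac12<t<0$, is a region $\CS_b$. Its boundary is disconnected, so $b$ is a Betti degree, of weight $\gamma-c_5$. Lemma~\ref{lem:expand}(a) gives the weight $(N-1)\alpha+\gamma-c_5=\tilde\eta-c_2-c_3$ in the repetition.

Suppose that $c_3=0$. Then $2\in I$, and the open segment $y^2+t(1,0,-1,-1,0)$, $0<t<1$, is a region $\CS_b$ of weight $\alpha$. It gives the weight $N\alpha=\tilde\eta-\gamma\ge\tilde\eta-c_2-c_3$.

In both cases two weights differ by at least $\tilde\eta-c_2-c_3+2\max(c_2,c_3)\ge\tilde\eta$.
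\end{proof}

\begin{remark}\label{rem:sporadic}
By Theorems~\ref{intro:optimal} and~\ref{thm:fano}, the surface $Y$ is not resolvable. Nevertheless it has window equality. Its maximal pointed sets are $\{1,2,3,4\}$, $\{3,4,5\}$ and $\{1,5\}$. It follows that the nonnegative relations of minimal support, followed by
\[
(1,-1,0,1,0),\quad(1,-2,1,0,0),\quad(0,1,-1,1,0),\quad(0,0,1,-1,1),
\]
form an HKKN stratification $\bl$. At each of the last three steps the only fixed set is the support, and its middle ray is not essential. So the first half of the proof of Theorem~\ref{thm:criterion} applies at every step other than $(1,-1,0,1,0)$. At that step, \eqref{eq:weight} with $y\in\CS_b$ shows that the weights are integers in $(-1,2)$. Hence $\WC=W_{\bl}$. Thus the hypothesis on the weights in Theorem~\ref{intro:main} cannot be omitted.
\end{remark}

\begin{theorem}\label{thm:surface}
The Cox window of the smooth projective toric surface with rays
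\begin{gather*}
u_1=(1,1),\quad u_2=(1,2),\quad u_3=(1,3),\quad u_4=(0,1),\\
u_5=(-1,12),\quad u_6=(0,-1),\quad u_7=(1,0)
\end{gather*}
is not a grade restriction window.
\end{theorem}

\begin{proof}
Take $A=\{5,7\}$, so that $u_1,\dots,u_4$ lie in the interior of $u_A$. A relation with positive set $A$ has the form $\lambda=(-c_1,-c_2,-c_3,-c_4,\gamma,-c_6,\alpha)$, where $c_i\ge0$ and
\begin{equation}\label{eq:gamma}
12\gamma=c_1+2c_2+3c_3+c_4-c_6.
\end{equation}
For $l=1,2,3$, the edge $y_l=0$ has direction
\[
v_l=(1-l,\ 2-l,\ 3-l,\ 1,\ 12+l,\ -1,\ -l).
\]
Applying $(\ast)$ to $y^2+\frac12v_2$ and $y^3+\frac23v_3$ gives Betti degrees of weights
\[
\omega_1=-\tfrac12(c_1+c_3+c_4+c_6),\qquad \omega_2=-\tfrac13(c_1+2c_2+c_4+2c_6).
\]

Next put $q=y^3+\frac13v_3$ and $b=\ceil q_I+e_7$. The region $\CS_b$ contains the open segment $q-tv_3$, $0<t<\frac1{15}$, and both endpoints lie in $\partial\CS_b$. Among the strict inequalities $y_i>b_i-1$ defining $\CS_b$, only the one with $i=7$ fails at $q$. So a point of $\partial\CS_b$ near $q$ has $y_7=q_7$ and $y_5\le q_5$, and it equals $q$ by $(\ast)$. Hence $\partial\CS_b$ is disconnected, and $b$ is a Betti degree of weight
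\[
\omega_3=\alpha-\tfrac13(2c_1+c_2+2c_4+c_6).
\]

There is also a Betti degree of weight $\omega_4\ge\alpha-c_6$. If one of $c_1,c_2,c_3$ is positive, let $c_l$ be the first. Then $l\in I$, and the open segment $y^l-tv_l$, $0<t<\frac1{12+l}$, is a region $\CS_b$ of weight $\alpha-c_6$. Otherwise $c_4>0$ by \eqref{eq:gamma}, and the open segment $y^4+t(1,1,1,0,-1,0,1)$, $0<t<1$, is a region $\CS_b$ of weight $\alpha$.

Combining these four weights with \eqref{eq:gamma}, we find
\[
(\omega_3-\omega_1)+(\omega_4-\omega_2)\ \ge\ 2\alpha+\tfrac16(c_1+2c_2+3c_3+c_4-c_6)=2\alpha+2\gamma=2\eta(\lambda).
\]
So one of the two differences is at least $\eta(\lambda)$.
\end{proof}

\end{document}
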